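# The Addition Theorem for algebraic entropy beyond nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shlossberg proved that algebraic entropy is additive for endomorphisms of nilpotent groups. We prove additivity for endomorphisms of all soluble locally nilpotent groups and all FC-hypercentral groups, with no torsion assumption. We also show that additivity fails for a locally finite $p$-group and for a metabelian group of exponent $6$. This disproves the conjecture that the Addition Theorem holds for all locally finite groups. As a consequence, the Addition Theorem holds throughout a soluble variety if and only if the variety is locally nilpotent.

## 1. Introduction

Let $\phi$ be an endomorphism of a group $G$. For a non-empty finite set $F\subseteq G$ put
$$T_n(\phi,F)=F\phi(F)\cdots\phi^{n-1}(F),\qquad H(\phi,F)=\lim_n\tfrac1n\log|T_n(\phi,F)|=\inf_n\tfrac1n\log|T_n(\phi,F)|.$$
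The *algebraic entropy* of $\phi$ is $h(\phi)=\sup_F H(\phi,F)$.

A subgroup $N$ is *invariant* if $\phi(N)\le N$. When $\phi$ is an automorphism, $N$ is *stable* if $\phi(N)=N$. If $\phi$ is understood, $h(L/M)$ denotes the entropy of the map induced on an invariant section $L/M$. We say that *the Addition Theorem holds for $G$* if
$$h(G)=h(N)+h(G/N)\tag{AT}$$
for every endomorphism of $G$ and every invariant normal subgroup $N$.

### Previous results

The Addition Theorem was established for:

- torsion abelian groups, by Dikranjan, Goldsmith, Salce and Zanardo [4];
- all abelian groups, by Dikranjan and Giordano Bruno [3];
- finitely quasihamiltonian locally finite groups, which include torsion FC-groups, by Giordano Bruno and Salizzoni [5];
- torsion nilpotent groups of class two [10], and then all nilpotent groups [11], by Shlossberg.

For automorphisms, [11] also proves (AT) when $N$ is a finite term of the upper central series, and when $N$ is stable and $G$ is $\omega$-hypercentral.

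Giordano Bruno and Spiga [7] observed that (AT) fails for the identity map of the lamplighter group, because that group has exponential growth. Locally finite groups have no such obstruction. It was conjectured that the Addition Theorem holds for all of them; see [6, Conjecture 7.3] and [5, Conjecture 1.2].

### New results

Let $FC(G)$ be the subgroup of elements of $G$ with finitely many conjugates. Define $FC_0(G)=1$ and $FC_{\alpha+1}(G)/FC_\alpha(G)=FC(G/FC_\alpha(G))$, taking unions at limit ordinals. The final term $FC_\infty(G)$ is the *FC-hypercentre*. It contains the hypercentre $Z_\infty(G)$. The group $G$ is *FC-hypercentral* if $G=FC_\infty(G)$.

**Theorem A.** *Suppose that $G/FC_\infty(G)$ has a soluble, locally nilpotent subgroup of finite index. Then the Addition Theorem holds for $G$. In particular, it holds for:*

1. *all soluble locally nilpotent groups, including all soluble $p$-groups;*
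2. *all FC-hypercentral groups, including virtually nilpotent groups, FC-groups, and hypercentral groups of any ordinal length.*

Each of the two classes properly contains the nilpotent groups. The first includes groups with trivial FC-centre, such as the restricted wreath product of $C_p$ by an infinite elementary abelian $p$-group.

The proof does not use any earlier Addition Theorem. It rests on the next two results.

**Theorem B.** *Let $\phi$ be an endomorphism of an arbitrary group $G$. Then (AT) holds for every invariant normal subgroup $N\le FC_\infty(G)$.*

**Theorem C.** *A soluble locally nilpotent group that is generated by finitely many orbits of an automorphism of finite entropy is hypercentral.*

Neither hypothesis in Theorem A(1) can be dropped, even for locally finite groups.

**Theorem D.** *Let $p\neq q$ be primes.*

1. *There are a locally finite $p$-group $G$, an automorphism of $G$ and a stable normal subgroup $N$ with*
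$$h(N)=0,\qquad h(G/N)=\log p,\qquad h(G)=\infty.$$
2. *There are a metabelian group $G$ of exponent $pq$ and an automorphism of $G$ with*
$$h(G')+h(G/G')<h(G)<\infty.$$

*Hence the conjecture for locally finite groups is false.*

Part (2) also contradicts an auxiliary inequality stated in [10]. Remark 6.1 explains the discrepancy.

**Corollary E.** *Let $\mathfrak V$ be a variety of soluble groups. The Addition Theorem holds for every group in $\mathfrak V$ if and only if every group in $\mathfrak V$ is locally nilpotent.*

## 2. Elementary properties of entropy

Part (a) of the following lemma is standard [2]. The case $\phi=\mathrm{id}$ of part (b) appears in [7].

**Lemma 2.1.** *Let $\phi$ be an endomorphism of $G$.*

(a) *Entropy does not increase on passing to invariant subgroups or to quotients. If $G$ is a directed union of invariant subgroups $G_i$, then $h(G)=\sup_i h(G_i)$.*

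(b) *If $g\in G$ and $\psi(x)=g\phi(x)g^{-1}$, then $h(\psi)=h(\phi)$.*

(c) *If $\phi$ is injective, then $\log[G:\phi(G)]\le h(\phi)$.*

(d) *If $K$ is an invariant normal subgroup contained in $\bigcup_n\ker\phi^n$, then $h(G/K)=h(G)$.*

(e) *Let $\widetilde G$ be the direct limit of $G\xrightarrow{\phi}G\xrightarrow{\phi}\cdots$. Then $\phi$ induces an automorphism $\tilde\phi$ of $\widetilde G$, and $h(\widetilde G)=h(G)$.*

(f) *Let $k$ be a finite field. Multiplication by $t$ has entropy at least $r\log|k|$ on $k[t]^r$, infinite entropy on $\mathbb Z[t]$, and entropy at most $\log|k|$ on a cyclic $k[t^{\pm1}]$-module.*

*Proof.* Part (a) is immediate from the definition.

(b) Put $g_n=g\phi(g)\cdots\phi^{n-1}(g)$. Then $\psi^n(x)=g_n\phi^n(x)g_n^{-1}$, so $T_n(\psi,F)g_n=T_n(\phi,Fg)$.

(c) Suppose the elements of $F$ lie in distinct left cosets of $\phi(G)$. Then a product $f_0\phi(f_1)\cdots\phi^{n-1}(f_{n-1})$ determines $f_0,f_1,\dots$ in turn. Hence $|T_n(\phi,F)|=|F|^n$.

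(d) Fix $F$ and $m$. Write $T_m=T_m(\phi,F)$, and let $d_m$ be the size of its image in $G/K$. Some $\phi^r$ with $r\ge1$ kills the finite set $T_m^{-1}T_m\cap K$, so $|\phi^r(T_m)|\le d_m$. Since
$$T_{r+nm}=T_r\,\phi^r(T_m)\,\phi^{r+m}(T_m)\cdots\phi^{r+(n-1)m}(T_m),$$
we obtain $H(\phi,F)\le\frac1m\log d_m$. Letting $m\to\infty$ gives $H(\phi,F)\le h(G/K)$.

(e) The image $G_0$ of $G$ in $\widetilde G$ is $G/\bigcup_n\ker\phi^n$. The group $\widetilde G$ is the ascending union of the invariant subgroups $\tilde\phi^{-n}(G_0)$, each equivariantly isomorphic to $G_0$. Apply (a) and (d).

(f) The first two assertions follow from (c). In a cyclic module with generator $v$, a finite set $F$ lies in the span of the $t^iv$ with $|i|\le c$, for some $c$. Then $|T_n(t,F)|\le|k|^{2c+n}$. ∎

By (a), equality (AT) is automatic if $h(N)$ or $h(G/N)$ is infinite. In the remaining case we use the following reduction.

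**Lemma 2.2.** *Let $N$ be an invariant normal subgroup with $h(N)$ and $h(G/N)$ finite, and let $K=\bigcup_n\ker\phi^n$. Replacing $(G,N)$ by $(G/K,NK/K)$ changes none of the three entropies in (AT). After this replacement, $\phi$ is injective and $[G:\phi(G)]<\infty$.*

*Proof.* For the first assertion, apply Lemma 2.1(d) to $G$, $N$ and $G/N$. We may therefore assume that $\phi$ is injective.

Put $N^*=\bigcup_n\phi^{-n}(N)$, an invariant normal subgroup. The map $\phi^n$ embeds $\phi^{-n}(N)$ equivariantly in $N$, so $h(N^*)\le h(N)<\infty$. Also $\phi$ is injective on $G/N^*$, and $h(G/N^*)\le h(G/N)<\infty$. By Lemma 2.1(c),
$$[G:\phi(G)]\le[G:\phi(G)N^*]\,[N^*:\phi(N^*)]<\infty.\qquad∎$$

## 3. Proof of Theorem B

Call an invariant normal subgroup $N$ *good in $G$* if both
$$h(G)\ge h(N)+h(G/N)\tag{3.1}$$
and
$$H(\phi,F)\le h(N)+H(\bar\phi,\bar F)\quad\text{for every non-empty finite }F\subseteq G.\tag{3.2}$$
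Here bars denote passage to $G/N$. A good subgroup satisfies (AT). We keep track of each $F$ in (3.2) in order to pass through limit ordinals.

The next proof adapts Shlossberg's block argument for central subgroups [11, Lemmas 4.1 and 4.2].

**Lemma 3.1.** *Every invariant normal subgroup $N\le FC(G)$ is good.*

*Proof.* Every finite subset of $N$ lies in a finite set $E\subseteq N$ that contains $1$ and is invariant under conjugation by $G$. Throughout this proof, $E$ denotes such a set.

For every endomorphism $\psi$ of $G$ and every non-empty finite $S\subseteq G$,
$$T_n(\psi,SE)=T_n(\psi,S)\,T_n(\psi,E).\tag{3.3}$$
Indeed, $Eg=gE$ for all $g\in G$, so by induction
$$T_{n+1}(\psi,SE)=SE\,\psi(T_n(\psi,S))\,\psi(T_n(\psi,E))=S\psi(T_n(\psi,S))\cdot E\psi(T_n(\psi,E)).$$

As $T_n(\phi,E)\subseteq N$, equation (3.3) gives $|T_n(\phi,SE)|\ge|T_n(\bar\phi,\bar S)|\,|T_n(\phi,E)|$. Taking suprema over $S$ and $E$ proves (3.1).

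Now fix $F$ and $m$. Choose $S\subseteq T_m(\phi,F)$ mapping bijectively onto $T_m(\bar\phi,\bar F)$, and choose $E$ with $T_m(\phi,F)\subseteq SE$. By (3.3) with $\psi=\phi^m$, and because $1\in E$,
$$T_{mn}(\phi,F)=T_n(\phi^m,T_m(\phi,F))\subseteq T_n(\phi^m,S)\,T_{mn}(\phi,E).$$
Therefore $H(\phi,F)\le\frac1m\log|T_m(\bar\phi,\bar F)|+h(N)$. Letting $m\to\infty$ proves (3.2). ∎

**Lemma 3.2.** *Let $(N_\alpha)_{\alpha\le\lambda}$ be an ascending chain of invariant normal subgroups of $G$, with $N_0=1$ and with unions at limit ordinals. If $N_{\alpha+1}/N_\alpha\le FC(G/N_\alpha)$ for all $\alpha<\lambda$, then $N=N_\lambda$ is good in $G$.*

*Proof.* We use induction on $\lambda$, for all groups at once. The case $\lambda=0$ is trivial.

Let $\lambda=\beta+1$. By induction, $N_\beta$ is good both in $G$ and in $N$. The latter gives $h(N)=h(N_\beta)+h(N/N_\beta)$. By Lemma 3.1, $N/N_\beta$ is good in $G/N_\beta$. Applying (3.1) and (3.2) first to $N_\beta\le G$ and then to $N/N_\beta\le G/N_\beta$ shows that $N$ is good.

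Let $\lambda$ be a limit ordinal. For every $\alpha<\lambda$ we have
$$h(G)\ge h(N_\alpha)+h(G/N_\alpha)\ge h(N_\alpha)+h(G/N).$$
Taking the supremum gives (3.1).

Fix $F$ and $m$. Since $T_m(\phi,F)$ is finite, its images in $G/N_\alpha$ and $G/N$ have the same size for some $\alpha<\lambda$. Inequality (3.2) for $N_\alpha$, together with the infimum formula for $H$, gives
$$H(\phi,F)\le h(N)+\tfrac1m\log|T_m(\bar\phi,\bar F)|.$$
Letting $m\to\infty$ gives (3.2) for $N$. ∎

We use two standard facts, both proved by transfinite induction.

- **(F1)** If $M\le G$, then $M\cap FC_\alpha(G)\le FC_\alpha(M)$, with equality when $[G:M]<\infty$.
- **(F2)** An epimorphism $G\to\bar G$ maps $FC_\alpha(G)$ into $FC_\alpha(\bar G)$.

For the equality in (F1), note that an element of a subgroup of finite index has finitely many conjugates in the subgroup exactly when it has finitely many in the whole group.

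The subgroups $FC_\alpha(G)$ need not be invariant under an arbitrary endomorphism. However, if $\phi$ is injective and $[G:\phi(G)]<\infty$, then (F1) gives
$$\phi(FC_\alpha(G))=FC_\alpha(\phi(G))\le FC_\alpha(G).\tag{3.4}$$

*Proof of Theorem B.* We may assume that $h(N)$ and $h(G/N)$ are finite. By Lemma 2.2 and (F2), we may also assume that $\phi$ is injective with image of finite index.

By (3.4), the normal subgroups $N_\alpha=N\cap FC_\alpha(G)$ are invariant. The factor $N_{\alpha+1}/N_\alpha$ embeds $G$-equivariantly in $FC_{\alpha+1}(G)/FC_\alpha(G)$, so it lies in $FC(G/N_\alpha)$. The chain reaches $N$, and Lemma 3.2 applies. ∎

## 4. A fixed-point theorem for modules of finite entropy

Throughout this section, $\Gamma=Q\rtimes\langle t\rangle$ is a **finitely generated** group, with $t$ of infinite order. Equivalently, $Q$ is generated by the $\langle t\rangle$-conjugates of a finite set.

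For $P\le Q$, let $I_P$ be the augmentation ideal of the group ring of $P$, and put $I=I_Q$. We say that $Q$ acts *locally nilpotently* on a module $A$ if, for every $a\in A$ and every finitely generated $P\le Q$, some power of $I_P$ kills $a$. We write $A^Q$ for the set of fixed points.

**Theorem 4.1.** *Suppose that $Q$ is hypercentral and that conjugation by $t$ has finite entropy on $Q$. Let $A\ne0$ be a $\mathbb Z\Gamma$-module on which $Q$ acts locally nilpotently and $t$ has finite entropy. Then $A^Q\neq0$.*

This resembles the fixed-point theorem of Glöckner and Willis for contraction groups [8], which we do not use.

### 4.1. Preliminaries on modules

Let $k$ be a field. Call a $k\Gamma$-module *admissible* if $Q$ acts on it locally nilpotently. Its *rank* is
$$\operatorname{rk}A=\dim_{k(t)}\bigl(k(t)\otimes_{k[t^{\pm1}]}A\bigr).$$
Rank is additive on short exact sequences. A module has rank zero exactly when every vector lies in a finite-dimensional $t$-stable subspace.

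The following facts hold for every $kQ$-module $A$ on which $Q$ acts locally nilpotently.

**(U1)** *If $P\le Q$ is finitely generated and $V\subseteq A$ is finite-dimensional, then $I_P^nV=0$ for some $n$, and $kP\cdot V$ is finite-dimensional.* The second assertion holds because $kP/I_P^n$ is finite-dimensional.

**(U2)** *If $0<\dim A<\infty$, then $A^Q\ne0$. If also $k=\mathbb F_p$, then $Q$ acts through a finite $p$-group.* Indeed, the fixed spaces of finitely generated subgroups are nonzero and directed downwards, so one of least dimension equals $A^Q$. Also, every element of $Q$ acts unipotently.

**(U3)** *If $A$ is finitely generated over $kQ$ and $IA=A$, then $A=0$.* Indeed, a finite-dimensional generating subspace $V$ satisfies $V\subseteq IA=IV$. So $V\subseteq I_PV$ for some finitely generated $P$. Iterating and using (U1) gives $V=0$.

We also use the fact that a submodule $B$ of finite codimension in a finitely generated $k\Gamma$-module $A$ is finitely generated. To see this, let $\pi$ be the projection along $B$ onto a complement $W$. Let $B_0\subseteq B$ be generated by the elements $a-\pi(a)$ and $\gamma w-\pi(\gamma w)$. Here $a$ runs over a finite generating set of $A$, $\gamma$ over a finite symmetric generating set of $\Gamma$, and $w$ over a basis of $W$. Then $B_0+W$ is a submodule containing the generators of $A$, so $B_0=B$.

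Call a nonzero $k\Gamma$-module *thin* if all its nonzero submodules have finite codimension.

**Lemma 4.2.** *If $Q$ is abelian, then every finitely generated admissible module $A$ of rank zero is finite-dimensional.*

*Proof.* Choose a finite-dimensional $t$-stable subspace $W$ generating $A$. Choose a finite symmetric set $S$ such that $X=\{t^ist^{-i}:s\in S,\ i\in\mathbb Z\}$ generates $Q$.

The set $SW$ lies in a finite-dimensional $t$-stable subspace $W'$, and every element of $X$ maps $W$ into $W'$. Since $\operatorname{Hom}_k(W,W')$ is finite-dimensional, there is a finite set $X_0\subseteq X$ such that each $x\in X$ agrees on $W$ with a linear combination of elements of $X_0$.

Put $P=\langle X_0\rangle$. For $x\in X$, $g\in P$ and $w\in W$ we have $xgw=gxw\in kP\cdot W$. Hence $A=kQ\cdot W=kP\cdot W$, which is finite-dimensional by (U1). ∎

**Lemma 4.3.** *Let $Q$ be hypercentral, and let $A$ be a thin admissible module with $A^Q=0$. Then $\bar Q=Q/C_Q(A)$ has a central subgroup $Z$, generated by the $\langle t\rangle$-conjugates of one element, such that $A^Z=0$.*

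*Proof.* The group $\bar Q$ is nontrivial and hypercentral. Choose a central element $z\ne1$, and let $Z$ be generated by its $\langle t\rangle$-conjugates. Then $A^Z$ is a submodule.

If $A^Z\neq0$, it has finite codimension. Then $(z-1)A$ is a nonzero finite-dimensional $Q$-stable subspace. By (U2), this contradicts $A^Q=0$. ∎

**Lemma 4.4.** *Let $Q$ be hypercentral.*

(a) *Every finitely generated admissible module of rank zero is finite-dimensional.*

(b) *Every nonzero admissible module of finite rank contains a cyclic thin submodule.*

*Proof.* (a) Take a counterexample. Its submodules of finite codimension are finitely generated, so Zorn's lemma gives a submodule that is maximal among those of infinite codimension. The quotient $A$ is thin, infinite-dimensional and of rank zero.

Suppose $A^Q=0$, and take $Z$ as in Lemma 4.3. By Lemma 4.2, every cyclic $k[Z\rtimes\langle t\rangle]$-submodule of $A$ is finite-dimensional. Then (U2) gives $A^Z\ne0$, a contradiction.

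So there is $0\ne v\in A^Q$. But then $k[t^{\pm1}]v$ is a nonzero finite-dimensional submodule. This is impossible in an infinite-dimensional thin module.

(b) Choose a nonzero cyclic submodule $B$ of least rank. If $C\subseteq B$ is a nonzero submodule, then $\operatorname{rk}C=\operatorname{rk}B$. Thus $B/C$ is cyclic of rank zero, and it is finite-dimensional by (a). ∎

### 4.2. Abelian groups acting in characteristic $p$

The following proposition is the main step.

**Proposition 4.5.** *Let $k=\mathbb F_p$, and let $Q$ be abelian of finite torsion-free rank. Then $A^Q\ne0$ for every nonzero admissible module $A$ of finite rank.*

*Proof.* Suppose that $A^Q=0$. We construct finite $Q$-modules $M_n$ whose dimensions grow linearly in $n$, and then show that these dimensions must grow exponentially.

*Step 1. We may assume that $A$ is finitely generated and $IA=A\neq0$.*

By Lemma 4.4(b), we may assume that $A$ is cyclic and thin. Since $A^Q=0$, every submodule $I^nA$ is nonzero. It therefore has finite codimension and is finitely generated.

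Choose a finite-dimensional subspace $W$ and a finitely generated subgroup $P_0\le Q$ with
$$A=W+IA,\qquad IA=I_{P_0}A+I^2A.$$
As $kQ$ is commutative, induction gives $I^nA=I_{P_0}^nW+I^{n+1}A$. By (U1), $I^nA=I^{n+1}A$ for some $n$. Replace $A$ by $I^nA$.

*Step 2. Construction of $M_n$.*

We use a one-sided generation argument in the style of Bieri and Strebel [1]. Let $V$ be a finite-dimensional subspace generating $A$, and put $U_i=kQ\cdot t^iV=t^iU_0$.

Suppose that $V$ lies in both $\sum_{i>0}U_i$ and $\sum_{i<0}U_i$. Then there is $r$ such that, for all $j$,
$$U_j\subseteq U_{j+1}+\dots+U_{j+r}\quad\text{and}\quad U_j\subseteq U_{j-1}+\dots+U_{j-r}.$$
It follows that $A=U_1+\dots+U_r$ is finitely generated over $kQ$, contrary to (U3).

Replacing $t$ by $t^{-1}$ if necessary, we may thus assume that $V\not\subseteq\sum_{i>0}U_i$. Define the $Q$-submodules
$$A_j=\sum_{i\ge j}U_i=t^jA_0,$$
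and put $d=\dim A_0/A_1\ge1$.

Elements of $A_0$ that are linearly independent modulo $A_1=tA_0$ are linearly independent over $k[t]$. To see this, divide a polynomial relation by the largest common power of $t$ and reduce modulo $A_1$. Hence $d\le\operatorname{rk}A<\infty$.

Since $V\subseteq IA=\bigcup_jIA_j$, there is $c\ge1$ with $V\subseteq IA_{-c}$. Translating by powers of $t$ gives $A_{j+c}\subseteq IA_j$ for all $j$. So $A_{cn}\subseteq I^nA_0$. Therefore $M_n=A_0/A_{cn+1}$ satisfies
$$\dim M_n=d(cn+1),\qquad I^nM_n\ne0.\tag{4.1}$$

*Step 3. There is a power $E$ of $p$ such that $(x-1)^EM_n=0$ for all $x\in Q$ and all $n$.*

The group $Q$ is a finitely generated module over the Noetherian ring $\mathbb Z[t^{\pm1}]$. Its torsion subgroup is therefore a finitely generated submodule, and so has finite exponent $e$.

The subgroup $Q_1=Q^e$ of $e$-th powers is torsion-free of finite rank, so $Q_1/Q_1^p$ is finite. Choose a finitely generated $P\le Q_1$ with $Q_1=PQ_1^p$. By (U1), there is $m$ with $I_P^{p^m}V=0$. Thus $x^{p^m}$ fixes $V$ pointwise for every $x\in P$.

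For each $j>0$, the group $Q_1$ acts on $A_0/A_j$ through a finite abelian $p$-group, by (U2). Since $Q_1=PQ_1^p$, the subgroup $P$ maps onto this $p$-group. Hence
$$(y^{p^m}-1)V\subseteq A_\infty:=\bigcap_jA_j\qquad\text{for all }y\in Q_1.$$

Now $A_\infty$ is a $k\Gamma$-submodule, and $Q^{ep^m}$ is normal in $\Gamma$. So the fixed space of $Q^{ep^m}$ in $A/A_\infty$ is a submodule. It contains the image of $V$, so it is all of $A/A_\infty$.

Thus $Q$ acts on every $M_n$ through a $p$-group of exponent dividing $ep^m$. Let $E$ be the $p$-part of $ep^m$. Then $(x-1)^E=x^E-1$ kills $M_n$.

*Step 4. We have $\dim M_n\ge2^{n/E}$.*

By (4.1), there are $v\in M_n$ and $x_1,\dots,x_n\in Q$ such that $y_1\cdots y_nv\ne0$, where $y_i=x_i-1$. For $a\in\mathbb Z_{\ge0}^n$ write $y^a=y_1^{a_1}\cdots y_n^{a_n}$.

By Step 3, $y^av\ne0$ forces $a_i<E$ for all $i$. Let $a$ be the largest exponent vector with $y^av\ne0$ in the degree-lexicographic order. Its degree is at least $n$, so it has at least $n/E$ nonzero entries.

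We claim that the vectors $y^bv$ with $0\le b_i\le a_i$ for all $i$ are linearly independent. Given a nontrivial relation, let $b_0$ be the least exponent vector with nonzero coefficient, and multiply the relation by $y^{a-b_0}$. Every other term vanishes by the maximality of $a$. This leaves $y^av=0$, which is false.

Hence $\dim M_n\ge\prod_i(a_i+1)\ge2^{n/E}$. For large $n$ this contradicts (4.1). ∎

### 4.3. Proof of Theorem 4.1

Suppose first that $A$ is torsion-free as an abelian group. By Lemma 2.1(f), it contains no copy of $\mathbb Z[t]$. So $A\otimes\mathbb Q$ is an admissible $\mathbb Q\Gamma$-module of rank zero. Lemma 4.4(a) and (U2) give a nonzero $Q$-fixed vector in it. A nonzero integer multiple of this vector lies in $A$.

Otherwise, $B=\{a\in A:pa=0\}$ is nonzero for some prime $p$. It is an admissible $\mathbb F_p\Gamma$-module, and it has finite rank by Lemma 2.1(f).

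Suppose $B^Q=0$. By Lemmas 4.4(b) and 4.3, there are a nonzero submodule $C\subseteq B$ and a central subgroup $Z\le Q/C_Q(C)$ such that $C^Z=0$ and $Z$ is a cyclic $\mathbb Z[t^{\pm1}]$-module.

Being a $t$-stable section of $Q$, the group $Z$ has finite entropy. By Lemma 2.1(f) it is a proper quotient of $\mathbb Z[t^{\pm1}]$, so it has finite torsion-free rank. Proposition 4.5, applied to $Z\rtimes\langle t\rangle$, gives $C^Z\ne0$. This is a contradiction. ∎

## 5. Proofs of Theorems C and A

Theorem C follows by applying the next proposition to the derived series.

**Proposition 5.1.** *Let $G$ be a locally nilpotent group generated by finitely many orbits of an automorphism $\phi$. Suppose that $G$ has a finite series of stable normal subgroups whose factors are abelian and of finite entropy. Then $G$ is hypercentral and $h(G)<\infty$.*

*Proof.* We use induction on the length of the series. Let $A$ be its first nontrivial term, and put $Q=G/A$. By induction, $Q$ is hypercentral and $h(Q)<\infty$.

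The abelian group $A$ is a module over the finitely generated group $Q\rtimes\langle t\rangle$, where $t$ acts as $\phi$. The action of $Q$ is locally nilpotent because $G$ is locally nilpotent.

Let $B=A\cap Z_\infty(G)$, a submodule of $A$. If $B\ne A$, then Theorem 4.1, applied to $A/B$, gives $a\in A\setminus B$ with $[a,G]\le Z_\infty(G)$. But $G/Z_\infty(G)$ has trivial centre, so $a\in Z_\infty(G)$. This is a contradiction.

Thus $A\le Z_\infty(G)$. As $G/A$ is hypercentral, so is $G$. By Theorem B, $h(G)=h(A)+h(Q)<\infty$. ∎

*Proof of Theorem A.* Let $\phi$ be an endomorphism of $G$, and let $N$ be an invariant normal subgroup. We may assume that $h(N)$ and $h(G/N)$ are finite.

**Case 1: $G$ itself has a soluble, locally nilpotent subgroup of finite index.**

By Lemma 2.2, we may assume that $\phi$ is injective. Let $R$ be the Hirsch–Plotkin radical of $G$, that is, its largest locally nilpotent normal subgroup. Then $R$ contains a soluble normal subgroup $R_0$ of finite index in $G$. As $R/R_0$ is finite and nilpotent, $R$ is soluble.

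The normal subgroup $\phi^{-1}(R)$ embeds in $R$. It is thus locally nilpotent, and so is contained in $R$. Its index is at most $[G:R]$, so it equals $R$. Hence $R$ is invariant.

Now pass to the direct limits of Lemma 2.1(e). Direct limits preserve exact sequences, local nilpotence, bounds on derived length and finite bounds on order. The three entropies in (AT) are unchanged. So we may assume that $\phi$ is an automorphism, that $N$ is stable, and that $R$ is a stable, soluble, locally nilpotent normal subgroup of finite index.

Let $L\le G$ be generated by finitely many $\phi$-orbits, and put $M=L\cap R$. The group $M\rtimes_\phi\mathbb Z$ has finite index in the finitely generated group $L\rtimes_\phi\mathbb Z$. So $M$ is also generated by finitely many $\phi$-orbits.

Refine the series $1\le M\cap N\le M$ by the derived series of its two factors. Each resulting abelian factor is a stable section of $N$ or of $G/N$, and so has finite entropy. By Proposition 5.1, $M$ is hypercentral.

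By (F1), $M\le FC_\infty(L)$. Then $L/FC_\infty(L)$ is finite with trivial FC-centre, so $L=FC_\infty(L)$. Theorem B gives
$$h(L)=h(L\cap N)+h(LN/N).$$
The subgroups $L$ form a directed family with union $G$, and all three terms are monotone in $L$. Taking suprema and using Lemma 2.1(a) proves (AT).

**Case 2: the general case.**

By (F2), the hypothesis of the theorem passes to quotients. By Lemma 2.2 and (3.4), we may therefore assume that $Y=FC_\infty(G)$ is invariant.

By (F1) and (F2), Theorem B applies in each of the groups $G$, $Y$, $N$ and $G/N$. It gives
$$\begin{aligned}
h(G)&=h(Y)+h(G/Y), & h(Y)&=h(N\cap Y)+h(NY/N),\\
h(N)&=h(N\cap Y)+h(NY/Y), & h(G/N)&=h(NY/N)+h(G/NY).
\end{aligned}$$
Case 1 gives $h(G/Y)=h(NY/Y)+h(G/NY)$. Substituting into the first equation yields (AT). ∎

## 6. Locally finite counterexamples

Both examples use the same mechanism. By Lemma 2.1(b), composing $\phi$ with an inner automorphism of $G$ does not change its entropy on $G$. It can, however, increase the entropy on a normal subgroup.

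### 6.1. Proof of Theorem D(1)

Let $V=\bigoplus_{n\ge1}V_n$, where $V_n$ is the $\mathbb F_p$-vector space with basis $e_{n,j}$, $j\in\mathbb Z/2n\mathbb Z$. Define linear maps $t$ and $x$ by
$$te_{n,j}=e_{n,j+1},\qquad xe_{n,n}=e_{n+1,0},$$
with $x$ killing all other basis vectors. The map $x_i=t^ixt^{-i}$ sends $e_{n,n+i}$ to $e_{n+1,i}$ and kills the other basis vectors.

Let $J$ be the set of linear maps that send each $V_n$ into $\bigoplus_{m>n}V_m$ and kill all but finitely many $V_n$. The maps $x_i$, $i\in\mathbb Z$, are linearly independent modulo $J$.

If $x_ix_j$ is nonzero on $V_n$, then $j-i\equiv n+1\pmod{2n+2}$, so $n<|i-j|$. Hence $x_ix_j\in J$. Therefore
$$B=J\oplus\bigoplus_{i\in\mathbb Z}\mathbb F_px_i$$
is a non-unital algebra with $B^2\subseteq J$. Both $B$ and $J$ are stable under conjugation by $t$.

The algebra $B$ is locally nilpotent. Indeed, given $b_1,\dots,b_r\in B$, choose $n_0$ such that all products $b_ib_j$ kill $V_n$ for $n>n_0$. Any product of $n_0$ of the $b_i$ maps $V$ into $\bigoplus_{n>n_0}V_n$. So any product of $n_0+2$ of them is zero. It follows that $1+B$ is a locally finite $p$-group.

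Let $W$ be the direct sum of countably infinitely many copies of $V$, and put
$$G=W\rtimes(1+B),\qquad N=W\rtimes(1+J).$$
Then $G$ is a locally finite $p$-group. Let $\phi$ act by $t$ on each copy of $V$, and by conjugation by $t$ on $1+B$. This is an automorphism of $G$, and $N$ is a stable normal subgroup.

Every element of $N$ has a finite $\phi$-orbit. By local finiteness, every finite subset of $N$ lies in a finite invariant subgroup. So $h(N)=0$. Also $G/N\cong B/J\cong\mathbb F_p[t^{\pm1}]$, so $h(G/N)=\log p$ by Lemma 2.1(f).

Let $\psi$ be $\phi$ followed by conjugation by $1+x$. On each copy of $V$ it acts as $u=(1+x)t$, where
$$ue_{n,j}=\begin{cases}e_{n,j+1}+e_{n+1,0}&\text{if }j+1\equiv n\pmod{2n},\\ e_{n,j+1}&\text{otherwise.}\end{cases}$$
In the directed graph defined by this formula, there is a unique shortest path from $e_{1,0}$ to $e_{n+1,0}$. Its length is $1+2+\dots+n$. So $u^{1+\dots+n}e_{1,0}$ has a nonzero component in $V_{n+1}$.

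Thus $\mathbb F_p[u]e_{1,0}$ is infinite-dimensional, and so is a free module over the polynomial ring. Hence $W$ contains free $\mathbb F_p[u]$-modules of every finite rank. By Lemma 2.1(a), (b) and (f), $h(\phi)=h(\psi)=\infty$. ∎

### 6.2. Proof of Theorem D(2)

Let $k=\mathbb F_p(\zeta)$, where $\zeta$ is a primitive $q$-th root of unity. Note that $|k|>q$. The group
$$L_{p,q}=k\rtimes\langle\zeta\rangle$$
is metabelian of exponent $pq$. We construct $G$ as a shift-stable subgroup of the Cartesian power $L_{p,q}^{\mathbb Z}$. For $(p,q)=(3,2)$, it is a subgroup of $S_3^{\mathbb Z}$.

**A substitution.** Put $\ell=4q$. Define a substitution of constant length $\ell$ on the letters $a,b,0$ by
$$\sigma(a)=a\,0^{q-1}\,b\,0^{3q-1},\qquad\sigma(b)=a^q\,b^q\,0^{2q},\qquad\sigma(0)=0^{4q}.$$
Let $\omega_0\omega_1\cdots=\lim_n\sigma^n(a)$, and put $\omega_i=0$ for $i<0$. For every $m\in\mathbb Z$, the block of $\omega$ on $[\ell^nm,\ell^n(m+1))$ is $\sigma^n(\omega_m)$. When $n\ge1$, the second half of this block consists of zeros.

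Let $X$ and $Y$ be the sets of positions of $a$ and of $b$ in $\omega$. They are disjoint. Inspection of $\sigma(a)$ and $\sigma(b)$ shows that
$$Y=X+q.\tag{6.1}$$

Let $t$ be the shift on $k^{\mathbb Z}$, given by $(tf)(i)=f(i-1)$. For $n\ge0$, let $f_n$ and $g_n$ be the indicator functions of $\ell^nX$ and $\ell^nY$. For $n\ge1$, put $r_n=\ell^n/4$.

Let $m<n$. Decomposing $\omega$ into blocks of length $\ell^{n-m}$ and scaling by $\ell^m$ gives
$$f_m\in\operatorname{span}_k\{t^jf_n,\ t^jg_n:0\le j<2r_n\}.\tag{6.2}$$
By (6.1), $g_n=t^{q\ell^n}f_n$. Therefore
$$A=\bigcup_{n\ge0}k[t^{\pm1}]f_n$$
is an ascending union of cyclic $k[t^{\pm1}]$-modules.

**The group.** Define $s:\mathbb Z\to\langle\zeta\rangle$ by $s(i)=\zeta^{-1}$ for $i\in X$ and $s(i)=1$ otherwise. Put $s_j(i)=s(i-j)$. Let $Q$ be the group generated by all the $s_j$, acting on $k^{\mathbb Z}$ by pointwise multiplication. For $n\ge1$, put
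$$W_n=\operatorname{span}_k\{t^jf_n,\ t^jg_n:-r_n\le j<3r_n\}\subseteq A,\qquad Q_n=\langle s_i:|i|\le r_n\rangle.$$

For $-2r_n\le j<4r_n$, the function $s$ is constant on $\ell^nX+j$ and constant on $\ell^nY+j$. If $j\ge0$, this holds because the letter there is the letter in position $j$ of $\sigma^n(a)$, respectively of $\sigma^n(b)$. If $j<0$, the letter lies in the second half of a block and is $0$.

So the spanning vectors of $W_n$ are eigenvectors of $Q_n$, and $W_n$ is $Q_n$-stable. By (6.2),
$$t^if_m\in W_n\qquad\text{whenever }m<n\text{ and }|i|\le r_n.\tag{6.3}$$
Taking $n$ large shows that $A$ is $Q$-stable. Put
$$G=A\rtimes Q\le L_{p,q}^{\mathbb Z},$$
and let $\phi$ be the shift automorphism. The group $G$ is metabelian of exponent $pq$, and hence locally finite.

Since $\ell^nX\subseteq X$, we have $sf_n-f_n=(\zeta^{-1}-1)f_n$. So $G'=[A,Q]=A$.

**Upper bounds.** The group $A$ is an ascending union of cyclic $k[t^{\pm1}]$-modules, and $Q$ is a cyclic $\mathbb F_q[t^{\pm1}]$-module. By Lemma 2.1(a) and (f),
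$$h(G')+h(G/G')\le\log|k|+\log q<2\log|k|.\tag{6.4}$$

Let $F\subseteq G$ be finite. By (6.3), there is a constant $c$ such that $T_{r_n-c}(\phi,F)\subseteq W_n\rtimes Q_n$ for all large $n$. This subgroup has order at most $|k|^{8r_n}q^{2r_n+1}$. Hence
$$h(G)\le8\log|k|+2\log q<\infty.$$

**Lower bound.** By (6.4), it remains to prove that $h(G)\ge2\log|k|$.

Let $\psi$ be $\phi$ followed by conjugation by $s_1$. It acts on $A$ as the operator $u$ given by $uf=t(sf)$. By Lemma 2.1(a), (b) and (f), it suffices to show that $f_0$ and $g_0$ generate a free $k[u]$-module of rank two.

Put $\nu(i)=|\{x\in X:x<i\}|$. For $f\in A$, define the Laurent series
$$\hat f(z)=\sum_i\zeta^{\nu(i)}f(i)z^i\in k((z)).$$
Since $\zeta^{\nu(i+1)}s(i)=\zeta^{\nu(i)}$, we have $\widehat{uf}=z\hat f$. So it suffices to show that $\Phi=\hat f_0$ and $\Psi=\hat g_0$ are linearly independent over $k[z]$.

The word $\sigma(a)$ contains one $a$, and $\sigma(b)$ contains $q$ of them. Hence $\nu(\ell m)\equiv\nu(m)\pmod q$. Reading off the letters of $\sigma(a)$ and $\sigma(b)$, we obtain the Mahler-type equation
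$$\begin{pmatrix}\Phi(z)\\ \Psi(z)\end{pmatrix}=M(z)\begin{pmatrix}\Phi(z^\ell)\\ \Psi(z^\ell)\end{pmatrix},\qquad
M(z)=\begin{pmatrix}1&\sum_{j=0}^{q-1}\zeta^jz^j\\[2pt] \zeta z^q&z^q\sum_{j=0}^{q-1}z^j\end{pmatrix}.$$
The determinant
$$\det M(z)=z^q\sum_{j=0}^{q-1}(1-\zeta^{j+1})z^j$$
is nonzero, because $\zeta\ne1$.

Suppose that $\alpha\Phi+\beta\Psi=0$ for a nonzero pair $(\alpha,\beta)\in k[z]^2$. Put
$$(\alpha_n,\beta_n)=(\alpha,\beta)\,M(z)M(z^\ell)\cdots M(z^{\ell^{n-1}}).$$
This pair is nonzero, and
$$\alpha_n(z)\,\Phi(z^{\ell^n})+\beta_n(z)\,\Psi(z^{\ell^n})=0.\tag{6.5}$$

The entries of the matrix product have degree at most $(2q-1)(\ell^n-1)/(\ell-1)<\ell^n/2$. So $\alpha_n$ and $\beta_n$ have degree less than $\ell^n$ when $n$ is large. The two summands in (6.5) are then supported on the disjoint sets $\ell^nX+[0,\ell^n)$ and $\ell^nY+[0,\ell^n)$, so both vanish.

As $\Phi$ and $\Psi$ are nonzero, $\alpha_n=\beta_n=0$. This is a contradiction. Therefore $h(G)\ge2\log|k|$. ∎

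**Remark 6.1.** Proposition 4.4 of [10] (in the arXiv numbering) asserts that $h(G)\le h(G')+h(G/G')$ for torsion metabelian groups. Theorem D(2) shows that this is incorrect.

The argument there (see Lemmas 2.1 and 2.4 of [10]) treats the number of left cosets of a subgroup $B$ met by a set as submultiplicative. This is valid for normal $B$, but not in general. For example, take $B=\langle(12)\rangle\le S_3$. The sets $B$ and $\{(13)\}$ each meet one left coset of $B$, while their product meets two.

The main theorem of [10] is unaffected, since the relevant subgroups are central there.

## 7. Proof of Corollary E

If every group in $\mathfrak V$ is locally nilpotent, Theorem A applies.

Otherwise, $\mathfrak V$ contains a finitely generated soluble group that is not nilpotent. By a theorem of Robinson [9], every such group has a finite non-nilpotent quotient. Let $L$ be a finite non-nilpotent group of least order in $\mathfrak V$.

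Let $M$ be a minimal normal subgroup of $L$. It is an elementary abelian $p$-group for some prime $p$. As $L/M$ is nilpotent, $M$ is not central. Hence $L/C_L(M)$ is not a $p$-group: otherwise $L$ would fix a nontrivial element of $M$, and $M$ would be central by minimality.

So there are a prime $q\ne p$ and an element $y\in L$ of $q$-power order that induces an automorphism of order $q$ on $M$. Then
$$M\rtimes C_q\cong M\langle y\rangle/\langle y^q\rangle\in\mathfrak V.$$
By Maschke's theorem, $M$ has a nontrivial irreducible $\mathbb F_pC_q$-submodule $M_0$, and $M_0\rtimes C_q\cong L_{p,q}$.

Thus $\mathfrak V$ contains $L_{p,q}$, and hence every subgroup of $L_{p,q}^{\mathbb Z}$. In particular, it contains the counterexample of Section 6.2. ∎
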